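\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\CC}{\mathbf C}
\newcommand{\II}{\mathcal I}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Implications between generalized amalgamation properties}
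\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each finite poset $I$ defines a generalized amalgamation property: every $I$-shaped diagram has a cocone. Chen determined which of these follow from the usual amalgamation property. We determine all implications between them in $\infty$-categories. The property for $I$ implies that for $J$ iff (a) over every prime field, the cohomological dimension of $J$ is at most that of $I$, and (b) the implication holds for $\infty$-groupoids. Thus the properties given by contractible posets are classified by one integer for each characteristic, and amalgamation of punctured $n$-cubes implies amalgamation over exactly the contractible posets of dimension less than $n$. For ordinary categories and connected posets, we show that every implication beyond those covered by Chen's theorem is decided by fundamental groups.
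\end{abstract}

\section{Introduction}

In Fraïssé theory, one repeatedly uses the ability to complete diagrams of one shape in order to complete diagrams of another. Let us say that a category has the \defn{$I$-amalgamation property ($I$-AP)} if every diagram of shape $I$ in it has a cocone, and the \defn{$\II$-AP} if this holds for each $I$ in a set $\II$. All shapes will be nonempty. The basic examples are:
\begin{itemize}
\item the \defn{amalgamation property (AP)}, where $I$ is the span $\bullet\leftarrow\bullet\to\bullet$;
\item the \defn{$n$-AP}, for $n\ge2$, where $I$ is the punctured cube of proper subsets of $\{1,\dots,n\}$.\footnote{The $2$-AP is the AP. In contrast with the model-theoretic notions of $n$-amalgamation (see e.g.\ \cite{Kr}), no disjointness or independence is imposed on the diagram.}
\end{itemize}
Chen \cite{Ch} characterized the finitely generated $J$ for which the AP implies the $J$-AP. Among finite posets they are the \defn{tree-like} ones: those which are connected, and in which every connected upward-closed subset is simply connected. His model was Paré's characterization \cite{P} of the colimits which can be built from pushouts. Chen's theorem describes the consequences of a single property, and leaves the following

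\begin{question}
What are all the implications between generalized amalgamation properties? Is there an invariant of a shape which measures the strength of its amalgamation property?
\end{question}

We answer this for finite posets. As explained in \cite[\S5]{Ch}, these are the shapes relevant to categories of embeddings. We work with $\infty$-categories, so that the morphisms between two objects form a space, and a cocone must commute up to coherent homotopy. Here the $n$-APs form a strict hierarchy, with infinitely many incomparable properties already between the $3$-AP and the $4$-AP. The answer for ordinary categories comes out of the same proof.

Throughout, $p$ denotes a prime and $q$ denotes either $0$ or a prime. Let $k_0=\QQ$ and $k_p=\FF_p$. We write $\dim_q J$ for the cohomological dimension of $J$ over $k_q$ (Definition~\ref{def:dim}) and $|J|$ for its classifying space. For a finite poset,
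\begin{equation}\label{eq:dim}
\dim_q I=1+\max\{j\mid \rH_j(I_{>i};k_q)\neq0\text{ for some }i\in I\},
\end{equation}
where the empty poset has reduced homology in degree $-1$. A map of spaces is \defn{null} if it is homotopic to a constant. Our main result is:

\begin{theorem}\label{thm:main}
Let $\II$ be a set of finite posets, put $\delta_q:=\sup_{I\in\II}\dim_q I$, and let $J$ be a finite poset. The following are equivalent:
\begin{enumerate}
\item[(i)] Every $\infty$-category with the $\II$-AP has the $J$-AP.
\item[(ii)] This holds for all $\infty$-groupoids, and for the $\infty$-categories $\mathbf A_{q,m}$ of Definition~\ref{def:test}.
\item[(iii)] Both of the following hold:
\begin{enumerate}
\item[(a)] $\dim_q J\le\delta_q$ for every $q$;
\item[(b)] if $Z$ is a space such that all maps $|I|\to Z$ with $I\in\II$ are null, then all maps $|J|\to Z$ are null.
\end{enumerate}
\end{enumerate}
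When $\delta_0\ge2$, we may take $J$ to be any countable $\infty$-category. Then (i) holds iff $J$ is compact (Definition~\ref{def:dim}) and (iii) holds.
\end{theorem}

Call $J$ \defn{contractible} if $|J|$ is. If all members of $\II$ are contractible, then (b) just says that $J$ is contractible, and the classification becomes numerical.

\begin{corollary}\label{cor:contr}
For contractible finite posets $I,J$, the $I$-AP implies the $J$-AP in $\infty$-categories iff $\dim_qJ\le\dim_qI$ for all $q$. The families $d_q=\dim_qI$ which occur are the constant families $0$ and $1$, and all families of integers with $2\le d_0\le d_p$ for every $p$ and $d_p=d_0$ for all but finitely many $p$.
\end{corollary}

\begin{corollary}\label{cor:n}
Let $n\ge2$ and let $J$ be a finite poset. The following are equivalent:
\begin{enumerate}
\item[(i)] The $n$-AP implies the $J$-AP in $\infty$-categories.
\item[(ii)] $J$ is contractible and $\dim_qJ<n$ for all $q$.
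\item[(iii)] $J$ is contractible, and every upward-closed subset of $J$ has vanishing homology in degrees $\ge n-1$ over every field.
\end{enumerate}
For $n\ge3$, a countable $\infty$-category $J$ satisfies (i) iff it is compact and satisfies (ii).
\end{corollary}

For $n=2$ these are the tree-like posets. So a tree-like poset defines either the trivial property (if it has a greatest element) or the AP. In ordinary categories, the remaining connected posets behave as follows.

\begin{theorem}\label{thm:ord}
Let $\II$ be a set of connected finite posets, not all tree-like, and let $J$ be a connected finitely generated category. The following are equivalent:
\begin{enumerate}
\item[(i)] Every ordinary category with the $\II$-AP has the $J$-AP.
\item[(ii)] Every group which receives no nontrivial homomorphism from any $\pi_1|I|$ with $I\in\II$ receives none from $\pi_1|J|$.
\end{enumerate}
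\end{theorem}

The difficulty in these results is that a cocone has no universal property, so cocones chosen for different diagrams need not be related. This separates our problem from the theory of filteredness relative to a doctrine \cite{ABLR}, and from the confluent $\infty$-categories of Sattler and Wärn \cite{SW}, where the category of cocones is required to be connected or contractible. Our method is to pass to a Fraïssé limit, built as in Kubiś \cite{Ku}, and to show that amalgamation makes the stabilizers in its automorphism group highly connected, both integrally and mod $p$. It follows that a diagram of small enough dimension maps to a diagram of equivalences, to which (b) can be applied.

Cohomological dimension of small categories was developed by Mitchell \cite{M}, and finite posets of dimension one were studied by Cheng \cite{Cg}. The passage between dimension and connectivity, one prime at a time, is modeled on the dimension theory of compacta due to Bockstein and Dranishnikov; see \cite{D}.

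Section~\ref{sec:prelim} collects background. Section~\ref{sec:test} proves the necessity of (iii) in Theorem~\ref{thm:main}. Section~\ref{sec:fraisse} constructs the Fraïssé limit and proves sufficiency in dimension at most one. Section~\ref{sec:stab} studies stabilizers, and Section~\ref{sec:general} finishes the proof and derives the corollaries. Section~\ref{sec:ord} treats ordinary categories, and Section~\ref{sec:dec} discusses decidability.

\section{Preliminaries}\label{sec:prelim}

Our reference for $\infty$-categories is \cite{L}. We identify spaces with $\infty$-groupoids; all fibers, limits and lifts are homotopical. Connected spaces are nonempty, and simply connected spaces are connected. A space is \defn{discrete} if its components are contractible. An $\infty$-category is \defn{countable} if it is presented by a countable quasicategory.

A \defn{section} of a presheaf of spaces $Q$ on $J$ is a point of $\lim_{J^\op}Q$. Thus a cocone over $F:J\to\CC$ with vertex $X$ is a section of $\Map(F(-),X)$. For a presheaf $M$ of abelian groups, put $H^m(J;M):=\pi_0\lim_{J^\op}K(M,m)$. When $J$ is an ordinary category, these are the derived functors of the limit.

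\subsection{Dimension}

\begin{definition}\label{def:dim}
$\dim_qJ$ is the supremum of the $m$ such that $H^m(J;M)\ne0$ for some presheaf $M$ of $k_q$-vector spaces. We call $J$ \defn{compact} if the terminal presheaf on $J$ is a compact object, i.e., if $\lim_{J^\op}$ commutes with filtered colimits of spaces.
\end{definition}

Finite posets are compact. If $J$ is compact, then its terminal presheaf is a retract of a colimit $W$ of representables indexed by a finite simplicial set $K\to J$ \cite[5.3.4.17].

\begin{lemma}\label{lem:finobj}
A compact $J$ has a cofinal full subcategory $J_0$ with finitely many objects, which is compact and has the same dimensions as $J$.
\end{lemma}
\begin{proof}
Let $J_0$ be spanned by the image of $K$. Then $W$ is left Kan extended from $J_0$, hence so is its retract, the terminal presheaf. So restriction to $J_0$ preserves limits of presheaves, which is cofinality. The terminal presheaf on $J_0$ is a retract of $W|J_0$, hence compact. The dimensions agree since every presheaf of vector spaces on $J_0$ extends to $J$.
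\end{proof}

Let $I$ be a finite poset. We call its upward-closed subsets \defn{upsets}, and the upsets $I_{>i}$ \defn{links}. For a nonempty upset $U$, we will use the following notation throughout:
\[
i\text{ is a minimal element of }U,\qquad V:=U\setminus\{i\},\qquad L:=I_{>i}\subseteq V.
\]
The nerve of $U$ is obtained from that of $V$ by attaching a cone on $L$. This has three consequences.
\begin{enumerate}
\item[(D1)] $H_j(U,V)\cong\rH_{j-1}(L)$, with any coefficients.
\item[(D2)] Given $F:U\to\CC$, a cocone over $F|V$ with vertex $Z$ induces a map $|L|\to\Map(F(i),Z)$. An extension of the cocone to $U$ is a morphism $b':F(i)\to Z$, together with a homotopy from this map to the constant map at $b'$.
\item[(D3)] A map $\varphi:|L|\to\Map(B,X)$ defines a diagram $F_\varphi$ on $U$, with value $B$ at $i$ and constant at $X$ on $V$. A cocone over $F_\varphi$ consists of $\beta:|V|\to\Map(X,Z)$, $b':B\to Z$, and a homotopy $\beta(l)\varphi(l)\simeq b'$ of functions of $l\in|L|$.
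\end{enumerate}

\begin{lemma}\label{lem:poset}
Let $I$ be a finite poset.
\begin{enumerate}
\item[(a)] Formula \eqref{eq:dim} holds. Hence $\dim_pI\ge\dim_0I$, with equality for all but finitely many $p$.
\item[(b)] For upsets $U\subseteq U'$, we have $H_j(U',U;k_q)=0$ for $j>\dim_qI$.
\item[(c)] If $0\le m<\dim_qI$, then some link contains an upset $U$ with $\rH_m(U;k_q)\ne0$ and $\rH_j(U;k_q)=0$ for $j>m$.
\item[(d)] If $I$ is connected and $\dim_0I=0$, then $I$ has a greatest element.
\item[(e)] If $\dim_0I\le1$, then all links are discrete, every upset $U$ has the homotopy type of a graph, and $H_1(U)\to H_1(I)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is well known. The groups $H^m(I;M)$ are computed by the complex with terms $\prod_{i_0<\dots<i_m}M(i_0)$. If $M$ is concentrated at $i$, they are therefore $\rH^{m-1}(I_{>i};M(i))$. Every $M$ has a finite filtration with such quotients. The second claim follows by universal coefficients.

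(b) Add one element at a time and use (D1).

(c) Some link has reduced homology in a degree $\ge m$. Let $U$ be a minimal upset inside it with this property. Then $V$ and $L$ have no reduced homology in degrees $\ge m$, so $U$ has none above $m$, by (D1).

(d) Otherwise some $i$ lies below two maximal elements. If $i$ is maximal with this property, then $I_{>i}$ is nonempty and disconnected.

(e) By induction on $U$, both $V$ and $L$ have the homotopy type of graphs. Since $H_1(L;\QQ)=0$, $L$ is discrete. So, up to homotopy, adding $i$ to $V$ only attaches a vertex and some edges. This proves all three claims.
\end{proof}

By (c) and (e), a finite poset is tree-like iff it is contractible and has $\dim_0\le1$.

\subsection{Connectivity}

Let $\delta=(\delta_q)$ be a family in $\mathbb N\cup\{\infty\}$ with $2\le\delta_0\le\delta_p$ for all $p$. Put $R_0=\ZZ$ and $R_p=\FF_p$.

\begin{definition}
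A space $Z$ is \defn{$\delta$-connective} if it is simply connected and $\rH_j(Z;R_q)=0$ for all $q$ and all $j<\delta_q$.
\end{definition}

We will use two standard facts. Here $A[p]$ is the subgroup of $A$ killed by $p$.
\begin{enumerate}
\item[(H)] (Mod $p$ Hurewicz theorem \cite{N}.) Let $Z$ be simply connected and $m\ge2$, with $\rH_j(Z;\FF_p)=0$ for $j<m$. Then $\pi_jZ/p=0$ for $j<m$, $(\pi_jZ)[p]=0$ for $j<m-1$, and there is a natural exact sequence
\[
0\to\pi_mZ/p\to H_m(Z;\FF_p)\to(\pi_{m-1}Z)[p]\to0.
\]
\item[(S)] Let $Z\to Z'$ be a map of simply connected spaces with fiber $\Phi$. Then $H_j(Z',Z;R_q)=0$ for all $j\le m$ iff $\rH_j(\Phi;R_q)=0$ for all $j<m$. In that case the natural map $\rH_m(\Phi;R_q)\to H_{m+1}(Z',Z;R_q)$ is an isomorphism.
\end{enumerate}
Fact (S) is read off from the relative Serre spectral sequence. Its fiber $\Phi$ is connected with abelian fundamental group. So $\Phi$ is $\delta$-connective as soon as $H_j(Z',Z;R_q)=0$ for all $q$ and all $j\le\delta_q$.

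\section{Amalgamating torsors}\label{sec:test}

In this section, we show that the conditions of Theorem~\ref{thm:main} are necessary.

\begin{definition}\label{def:test}
Let $k=k_q$, let $D(k)$ be its derived $\infty$-category, and let $m\ge1$. We define $\mathbf A_{q,m}$ to be the opposite of the full subcategory of $D(k)_{k/}$ on the objects $k\to E[m]$, where $E$ is a vector space.
\end{definition}

For example, $\mathbf A_{q,1}$ is the opposite of the category of nonempty affine spaces over $k_q$.

\begin{lemma}\label{lem:test}
$\mathbf A_{q,m}$ has the $J$-AP iff $H^m(J;M)=0$ for every presheaf $M$ of $k_q$-vector spaces.
\end{lemma}
\begin{proof}
A $J$-shaped diagram is a presheaf $M$ together with a map from the constant presheaf $k$ to $M[m]$. The homotopy classes of such maps form $H^m(J;M)$. A cocone is a factorization of this map through a constant map $k\to E[m]$. Every map $k\to E[m]$ in $D(k)$ is null, so a cocone can exist only if the class vanishes. If it does vanish, take $E=0$.
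\end{proof}

An $\infty$-groupoid $Z$ has the $J$-AP iff every map $|J|\to Z$ is null, and $\mathbf A_{q,m}$ has the $\II$-AP for all $m>\delta_q$. This proves (i)$\implies$(ii)$\implies$(iii) in Theorem~\ref{thm:main}, for arbitrary small $J$.

Condition (i) also forces $J$ to be compact. Indeed, the $\infty$-category of compact presheaves on $J$ has finite colimits, hence has the $\II$-AP. The colimit of the Yoneda embedding is the terminal presheaf $1$. So a cocone over it gives a map from $1$ to a compact presheaf, of which $1$ is then a retract.

\section{Fraïssé limits}\label{sec:fraisse}

We now begin the proof that (iii) implies (i), for $J$ compact and countable.

\begin{lemma}\label{lem:reduce}
It suffices to treat the case where $J$ has finitely many objects, $J$ and all members of $\II$ are connected, and the $\infty$-category $\CC$ in question is countable and connected.
\end{lemma}
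\begin{proof}
The first reduction is Lemma~\ref{lem:finobj}, since a cofinal functor preserves cocones and the classifying space.

Note that the $I$-AP implies the $I'$-AP whenever $I'$ is a retract of $I$. Each component of a shape is a retract of it. Condition (iii) is preserved when we replace $\II$ by the set of components of its members, and $J$ by any of its components; for (b), consider each component of $Z$ separately. If $J$ is disconnected, then (b) for a two-point space shows that some $I\in\II$ is disconnected. So any two objects of $\CC$ map to a common object, and cocones over the finitely many components of $J$ can be combined.

Finally, the image of a diagram $J\to\CC$ lies in a countable simplicial subset closed under chosen inner horn fillers and chosen cocones for the $\II$-AP. (There are countably many finite posets up to isomorphism.) Pass to the component containing the diagram.
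\end{proof}

From now on, $\II$ consists of connected posets, and $\CC$ is a countable connected $\infty$-category with the $\II$-AP. If $\delta_0=0$, then $J$ has a greatest element by Lemma~\ref{lem:poset}(d), and we are done. So assume $\delta_0\ge1$.

Let $\UU$ be the collection of all nonempty upsets contained in links of members of $\II$.

\begin{lemma}\label{lem:under}
For every $A\in\CC$, the undercategory $\CC_{A/}$ has the $\UU$-AP. In particular, $\CC$ has the AP.
\end{lemma}
\begin{proof}
If $U\subseteq I_{>i'}$ is an upset, then $U\cup\{i'\}$ is a retract of $I$: send everything outside $U$ to $i'$. This gives the first claim. The second follows since $\UU$ has a disconnected member, by Lemma~\ref{lem:poset}(c) with $m=0$.
\end{proof}

We work in the ind-completion $\Ind(\CC)$, in which the objects of $\CC$ are compact. Every diagram in $\Ind(\CC)$ indexed by a finite poset $I$ is a filtered colimit of diagrams $I\to\CC$ \cite[5.3.5.15].

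\begin{lemma}\label{lem:limit}
There is a sequence $X_0\to X_1\to\dotsb$ in $\CC$, with colimit $X_\infty\in\Ind(\CC)$, such that the presheaf $P:=\Map(-,X_\infty)$ on $\CC$ has the following properties.
\begin{enumerate}
\item[(a)] Each $P(B)$ is nonempty, and each restriction map $P(B)\to P(A)$ has nonempty fibers.
\item[(b)] For each $b:B\to X_\infty$, the map $b^*:\End(X_\infty)\to P(B)$ has nonempty fibers. They are connected if all the fibers in (a) are.
\end{enumerate}
\end{lemma}
\begin{proof}
This is the construction of a Fraïssé sequence \cite{Ku}, carried out in the homotopy category. Using the AP and bookkeeping, arrange that for each $X_n\to Z$ there is a map $Z\to X_{n'}$ such that the composite is homotopic to the transition map.

Given $A\to B$ and $A\to X_\infty$, factor the latter through some $X_n$ and amalgamate to get $X_n\to Z\leftarrow B$. Then $B\to Z\to X_{n'}\to X_\infty$ is the required extension. Since $\CC$ is connected, it follows that every $P(B)$ is nonempty.

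For (b), factor $b$ through some $X_n$. Then $b^*$ is the projection from the limit of the tower $\dotsb\to P(X_{n+1})\to P(X_n)\to P(B)$. Having nonempty, respectively connected, fibers is a right lifting property, so it passes to the limit of a tower.
\end{proof}

\begin{proposition}\label{prop:coeq}
Suppose that $\delta_0=1$ and some $I\in\II$ is not contractible. Then for all $f,g:B\to X$ in $\CC$, there is $h:X\to Z$ in $\CC$ with $hf\simeq hg$.
\end{proposition}
\begin{proof}
Choose $\iota:X\to X_\infty$, and by Lemma~\ref{lem:limit}(b) an endomorphism $\sigma$ of $X_\infty$ with $\sigma\iota f\simeq\iota g$. Since $|I|$ is a noncontractible graph up to homotopy, there are an integral $1$-cocycle $c$ on $I$ and a closed zigzag $i_0,i_1,\dots,i_r=i_0$ on which $c$ has total value $1$. By adding a large multiple of the coboundary of a strictly increasing function $I\to\ZZ$, we may assume $c\ge0$. Then $c$ defines a diagram $\Lambda:I\to\Ind(\CC)$, with all values $X_\infty$, taking $i<i'$ to $\sigma^{c(i,i')}$.

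Let $e_t$ be the value of $c$ on the zigzag from $i_0$ to $i_t$, and choose $N$ with all $N+e_t\ge0$. The maps $b_t:=\sigma^{N+e_t}\iota f:B\to\Lambda(i_t)$ are compatible up to homotopy along the zigzag. Moreover $b_0=\sigma^N\iota f$ and $b_r\simeq\sigma^N\iota g$.

Write $\Lambda$ as a filtered colimit of diagrams $F:I\to\CC$. For a sufficiently late $F$, the map $\sigma^N\iota$ lifts to some $x:X\to F(i_0)$, and the $b_t$ have lifts which are compatible up to homotopy, begin with $xf$, and end with $xg$. If $y$ is the leg at $i_0$ of a cocone over $F$, then $yxf\simeq yxg$.
\end{proof}

\begin{proposition}
If $\delta_0=1$ and $J$ is a connected finite poset satisfying (iii), then $\CC$ has the $J$-AP.
\end{proposition}
\begin{proof}
Let $F:J\to\CC$. The links of $J$ are discrete, by Lemma~\ref{lem:poset}(e).

Suppose first that some $I\in\II$ is not contractible. We build cocones over upsets $U$ by induction. Take a cocone over $V$ with vertex $Z$. By moving $Z$ to some $X_n$, we may assume that $\Map(F(i),Z)$ is nonempty. The map $|L|\to\Map(F(i),Z)$ is homotopic to one taking finitely many values. So by Proposition~\ref{prop:coeq}, it becomes homotopic to a constant after composing with some $Z\to Z'$. Now apply (D2).

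Otherwise $J$ is contractible, by (iii)(b), and we follow the argument of \cite[\S4]{Ch}. We induct on connected upsets $U$; these have $H_1(U)=0$ by Lemma~\ref{lem:poset}(e). Each component $V_s$ of $V$ therefore contains exactly one component $L_s$ of $L$. Choose a cocone over $V_s$, with vertex $Z_s$. Since $L_s$ is contractible, $|L_s|\to\Map(F(i),Z_s)$ is homotopic to a constant $f_s$. Amalgamate the finitely many $f_s$ and apply (D2).
\end{proof}

This proves Theorem~\ref{thm:main} when $\delta_0\le1$.

\section{Stabilizers}\label{sec:stab}

In this section and the next, we assume $\delta_0\ge2$.

\begin{definition}
Let $Y=B\!\Aut(X_\infty)$ be the $\infty$-groupoid of objects of $\Ind(\CC)$ equivalent to $X_\infty$. For $A\in\Ind(\CC)$, let $Y_A$ be the $\infty$-groupoid of such objects equipped with a morphism from $A$.
\end{definition}

Thus $A\mapsto Y_A$ is a contravariant functor to spaces over $Y$, and the fiber of $Y_A\to Y$ is $\Map(A,X_\infty)$. The loop space of $Y_A$ at $u:A\to X_\infty$ is the \defn{stabilizer} $\Aut_{A/}(X_\infty)$. Given $A\to B$, the fiber of $Y_B\to Y_A$ over $u$ is $\Map_{A/}(B,X_\infty)$. Our aim is to show that $Y_A$ is $\delta$-connective for all $A\in\CC$.

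\begin{lemma}\label{lem:sc}
The fibers of all the restriction maps $P(B)\to P(A)$ are connected. Every endomorphism of $X_\infty$ is an equivalence, $Y_A$ is simply connected for every $A\in\CC$, and $\lim_nY_{X_n}$ is contractible.
\end{lemma}
\begin{proof}
Two points of a fiber $\Map_{A/}(B,X_\infty)$ are represented by morphisms $f,g:B\to X$ in $\CC_{A/}$, followed by some $\iota:X\to X_\infty$ under $A$. Since $\delta_0\ge2$, some $U\in\UU$ is not discrete; take a minimal one. Then $V$ and $L$ are discrete, so two components $L_0,L_1$ of $L$ lie in the same component of $V$. Let $\varphi$ be $f$ on $L_0$ and $g$ on the rest of $L$. By Lemma~\ref{lem:under}, $F_\varphi$ has a cocone in $\CC_{A/}$. By (D3), this yields $h:X\to Z$ with $hf\simeq hg$ under $A$. Since $\iota$ extends along $h$, we get $\iota f\simeq\iota g$ under $A$.

By Lemma~\ref{lem:limit}(b), each $u^*:\End(X_\infty)\to P(A)$ now has connected fibers. Fix $u$, and let $e$ be an endomorphism. Since $(eu)^*$ is surjective on components, there is $e'$ with $e'eu\simeq u$. So $e'e$ and the identity lie in one fiber of $u^*$, and are homotopic. Thus every element of the monoid $\pi_0\End(X_\infty)$ has a left inverse, and this monoid is a group.

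It follows that $Y_A$ is connected, with connected loop space. Also $\lim_nY_{X_n}=Y_{X_\infty}$ is the space of objects equipped with an equivalence from $X_\infty$, which is contractible.
\end{proof}

\begin{proposition}\label{prop:null}
For all $U\in\UU$ and $A\in\CC$, every map $g:|U|\to Y_A$ is null.
\end{proposition}
\begin{proof}
We induct on the size of $U$, for all $A$ at once. It suffices to show that, for every $A\to B$ in $\CC$, every such $g$ lifts to $Y_B$. For then we can lift successively along $A\to X_n\to X_{n+1}\to\dotsb$, so that $g$ factors through the contractible space $\lim_nY_{X_n}$.

Fix $u:A\to X_\infty$, and put
\[
G:=\Aut_{A/}(X_\infty)=\Omega Y_A,\qquad E:=\Map_{A/}(B,X_\infty).
\]
By induction, we may assume that $g$ is constant at $u$ on $V$ and at $i$. Then $g$ is described by a map $\gamma:|L|\to G$. Choose $b\in E$. To lift $g$, it is enough to extend the map
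\[
|L|\to E,\qquad l\mapsto\gamma(l)b
\]
over $|V|$, up to homotopy.

Since $|L|$ is a finite complex, there are $X\in\CC_{A/}$, a morphism $\iota:X\to X_\infty$ under $A$, and a map $\varphi:|L|\to\Map_{A/}(B,X)$, such that $\gamma(l)b\simeq\iota\varphi(l)$ as functions of $l$. By Lemma~\ref{lem:under}, $F_\varphi$ has a cocone in $\CC_{A/}$. Its vertex maps to $X_\infty$ under $A$. So by (D3), there are
\[
\beta:|V|\to\Map_{A/}(X,X_\infty),\qquad b'\in E,\qquad \beta(l)\varphi(l)\simeq b'.
\]
Consider the fiber sequence
\[
G\xrightarrow{\ e\mapsto e\iota\ }\Map_{A/}(X,X_\infty)\longrightarrow Y_X.
\]
The composite of $\beta$ with the second map is null, by the induction hypothesis for $V$ and $X$. So $\beta(v)\simeq h(v)\iota$ for some $h:|V|\to G$. We obtain homotopies of functions on $|L|$
\[
h(l)\gamma(l)b\simeq h(l)\iota\varphi(l)\simeq\beta(l)\varphi(l)\simeq b'.
\]
Thus $v\mapsto h(v)^{-1}b'$ is the required extension.
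\end{proof}

\begin{proposition}\label{prop:detect}
Let $Z$ be a simply connected space such that all maps $|U|\to Z$ with $U\in\UU$ are null. Then $Z$ is $\delta$-connective.
\end{proposition}
\begin{proof}
For $2\le m<\delta_q$, let $U_{q,m}$ be the classifying space of a member of $\UU$ given by Lemma~\ref{lem:poset}(c). Write $\ZZ_{(0)}=\QQ$. By universal coefficients, the finite complex $U_{q,m}$ has no cohomology above degree $m$ with coefficients in any $\ZZ_{(q)}$-module. Hence $H^m(U_{q,m};\ZZ_{(q)})$ surjects onto $H^m(U_{q,m};k_q)\ne0$. By obstruction theory, each of its elements is induced by a map to the localized sphere $S^m_{(q)}$. That space is a telescope of spheres, so by compactness there is a map
\[
f_{q,m}:U_{q,m}\to S^m\quad\text{which is nonzero on }H_m(-;k_q).
\]

Suppose that the first nonzero homotopy group of $Z$ is $\pi_mZ$, with $m<\delta_0$. If some $a\in\pi_mZ$ is not divisible by some $p$, then $af_{p,m}$ is nonzero on mod $p$ homology. Otherwise $\pi_mZ$ is divisible. The image of $f_{0,m}$ in $H_m(S^m;\ZZ)$ contains some $N\ne0$. There is $a\in\pi_mZ$ with $Na\ne0$, and then $af_{0,m}$ is nonzero on integral homology. Both cases contradict the hypothesis. So $\pi_jZ=0$ for $j<\delta_0$.

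Now suppose that the first nonzero reduced mod $p$ homology group of $Z$ lies in degree $m<\delta_p$. Put $U:=U_{p,m}$. If $\pi_mZ/p\ne0$, then (H) and $f_{p,m}$ give a contradiction as before. So by (H), $\pi_{m-1}Z$ is $p$-divisible and has an element of order $p$. It therefore contains $\ZZ/p^\infty$, and $m-1\ge\delta_0$. Let $M$ be the Moore space with homology $\ZZ/p^\infty$ in degree $m-1$, and choose $M\to Z$ inducing this inclusion on $\pi_{m-1}$. By (H), it is injective on $H_m(-;\FF_p)$. To reach a contradiction, it remains to find $U\to M$ which is nonzero on $H_m(-;\FF_p)$.

Since $m>\delta_0$, the group $H_m(U;\ZZ)$ is finite, by Lemma~\ref{lem:poset}(b). It has no $p$-torsion, because $H_{m+1}(U;\FF_p)=0$. Hence
\[
0\ne H_m(U;\FF_p)\cong H_{m-1}(U;\ZZ)[p].
\]
Choose a homomorphism $H_{m-1}(U;\ZZ)\to\ZZ/p^\infty$ which is nonzero on this subgroup. It is induced by a map $U\to K(\ZZ/p^\infty,m-1)$. This map lifts to $M$, since the obstructions lie in $H^{j+1}(U;\pi_jM)$ for $j\ge m$, and the $\pi_jM$ are $\ZZ_{(p)}$-modules. By naturality of universal coefficients, the lift is nonzero on $H_m(-;\FF_p)$.
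\end{proof}

\begin{corollary}\label{cor:stab}
$Y_A$ is $\delta$-connective for every $A\in\CC$.\qed
\end{corollary}

\section{General diagrams}\label{sec:general}

In this section, we turn the connectivity of the spaces $Y_A$ back into amalgamation. We need two criteria for a presheaf to have a section. In both, $J$ is any compact shape with $\dim_qJ\le\delta_q$ for all $q$; in particular, they apply to the members of $\II$.

\begin{lemma}\label{lem:section}
Every presheaf $Q$ of $\delta$-connective spaces on $J$ has a section. In particular, maps from $|J|$ lift along every map with $\delta$-connective fibers.
\end{lemma}
\begin{proof}
Let $K$ and $W$ be as in the paragraph after Definition~\ref{def:dim}, and let $D=\dim K$. It suffices to find a section of the truncation $\tau_{\le D}Q$. Indeed, its restriction to $K$ lifts to $Q$, giving a map $W\to Q$, which we compose with $1\to W$.

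A section of $\tau_{\le j-1}Q$ lifts to $\tau_{\le j}Q$ provided that $H^{j+1}(J;M)=0$, where $M:=\pi_jQ$ \cite[\S7.2.2]{L}. This is clear for $j<\delta_0$. So let $j\ge\delta_0$.

The functor $H^{j+1}(J;-)$ preserves filtered colimits and vanishes on rational presheaves, so all its values are torsion groups. It also preserves products, so its values have a common finite exponent. It is therefore enough to show that $H^{j+1}(J;M)$ is $p$-divisible for each $p$. Factoring multiplication by $p$ as $M\to pM\to M$, we see that this follows from
\[
H^{j+2}(J;M[p])=0\qquad\text{and}\qquad H^{j+1}(J;M/p)=0.
\]
By (H), either $M[p]=0$ or $j+2>\delta_p$, and either $M/p=0$ or $j+1>\delta_p$. So both groups vanish.
\end{proof}

Stabilizers are one degree less connective than this lemma requires. The next lemma recovers that degree.

\begin{lemma}\label{lem:ghost}
Let $T\to Q$ be a map of presheaves on $J$. Suppose that each $T(j)$ is equivalent to the loop space of a $\delta$-connective space, and that each map $T(j)\to Q(j)$ is null. Then $Q$ has a section whose value at each $j$ lies in the component containing the image of $T(j)$.
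\end{lemma}
\begin{proof}
Let $\mathcal E$ be the class of maps of spaces $Z\to Z'$ with connected fibers such that $H_r(Z',Z;R_q)=0$ for all $q$ and all $r<\delta_q$. It contains the equivalences, and is closed under composition, pushouts, and colimits in the arrow category. By (S), it contains the maps $T(j)\to *$. These maps generate a factorization system on spaces \cite[5.5.5.7]{L}, whose left class is therefore contained in $\mathcal E$.

Factorizations are functorial, so we obtain maps of presheaves $T\to Q'\to Q$. Fix $j$. The map $T(j)\to Q(j)$ factors through $T(j)\to*$, which is in the left class. By uniqueness, $Q'(j)$ is also the middle term of the factorization of $*\to Q(j)$. So $*\to Q'(j)$ is in $\mathcal E$, which means that $Q'(j)$ is $\delta$-connective. Now apply Lemma~\ref{lem:section} to $Q'$.
\end{proof}

Say that a connected space $K$ \defn{admits cones} if the following holds. For all $\Lambda:K\to Y$, $x\in K$, $B\in\CC$ and $b:B\to\Lambda(x)$, there is a lift of $\Lambda$ to $Y_B$ whose value at $x$ is homotopic to $b$ in $\Map(B,\Lambda(x))$. Such a lift is a cone over $\Lambda$ with vertex $B$. This property depends only on a homotopy type, which will let us transfer it from $\II$ to $J$.

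\begin{proposition}\label{prop:Icones}
For each $I\in\II$, the space $|I|$ admits cones.
\end{proposition}
\begin{proof}
Let $\Lambda:I\to Y$ and $b:B\to\Lambda(i_0)$. Transport $b$ along a spanning tree of the comparability graph of $I$, obtaining a map $B\to\Lambda(i)$ for each $i$. Write $\Lambda$ as a filtered colimit of diagrams in $\CC$. We find $F:I\to\CC$ and $s:F\to\Lambda$ such that these maps have lifts $b_i:B\to F(i)$, compatible up to homotopy along the tree.

By the $I$-AP, $F$ has a cocone in $\CC$, hence a cocone $c$ with vertex $X_\infty$. The composites $c_ib_i$ are all homotopic to a single $b':B\to X_\infty$.

Both $c$ and $s$ are sections of the presheaf $Y_{F(-)}$. Let $T$ be the presheaf of paths from $c$ to $s$. Thus $T(i)\simeq\Omega Y_{F(i)}$ is the space of equivalences $e:X_\infty\to\Lambda(i)$ equipped with a homotopy $ec_i\simeq s_i$. Regard the local system $Q(i):=\Map(B,\Lambda(i))$ as a presheaf, and define $T\to Q$ by $e\mapsto eb'$. For fixed $i$, we have
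\[
eb'\simeq ec_ib_i\simeq s_ib_i
\]
naturally in $e\in T(i)$, so $T(i)\to Q(i)$ is null. By Corollary~\ref{cor:stab} and Lemma~\ref{lem:ghost}, $Q$ has a section whose value at $i_0$ is homotopic to $s_{i_0}b_{i_0}\simeq b$.
\end{proof}

For the next two propositions, $J$ is compact and connected, has finitely many objects, and satisfies (iii) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:Jcones}
The space $|J|$ admits cones.
\end{proposition}
\begin{proof}
Let $\Lambda:|J|\to Y$ and $b:B\to\Lambda(j_0)$. We apply (iii)(b) twice.

First, let $Z$ be the mapping cone of $Y_B\to Y$. Since $Y_B$ is simply connected, $\pi_1Y\cong\pi_1Z$. The universal cover of $Z$ is obtained from the universal cover $\widetilde Y$ by attaching cones on copies of $Y_B$. So by Corollary~\ref{cor:stab} and (S), the fibers of $Y\to Z$ are $\delta$-connective. For $I\in\II$, every map $|I|\to Z$ thus lifts to $Y$ by Lemma~\ref{lem:section}, and then to $Y_B$ by Proposition~\ref{prop:Icones}; hence it is null. By (iii)(b), the composite $|J|\to Y\to Z$ is null. So $\Lambda$ is trivial on $\pi_1$, and lifts to some $\widetilde\Lambda:|J|\to\widetilde Y$.

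Let $\rho:Y_B\to\widetilde Y$ be the lift of $Y_B\to Y$ which takes $b$ to $\widetilde\Lambda(j_0)$. Its fibers are connected, and are components of the fibers of $Y_B\to Y$. So it suffices to lift $\widetilde\Lambda$ along $\rho$. By Proposition~\ref{prop:Icones} and uniqueness of lifts to a covering space, every map $|I|\to\widetilde Y$ with $I\in\II$ lifts along $\rho$.

Now let $Z'$ be the mapping cone of $\rho$, and let $\Phi$ be the fiber of $\widetilde Y\to Z'$ over the cone point. As before, $\Phi$ is $\delta$-connective, and all maps $|I|\to Z'$ with $I\in\II$ are null. By (iii)(b), $\widetilde\Lambda$ lifts to $\Phi$.

The map $\rho$ factors canonically through $\Phi$. If $m=\delta_q$ is finite, then the composite
\[
H_m(Y_B;R_q)\to H_m(\Phi;R_q)\to H_{m+1}(Z',\widetilde Y;R_q)
\]
is the suspension isomorphism, and the second map is an isomorphism by (S). So the first map is an isomorphism too. In degrees below $\delta_q$, both $Y_B$ and $\Phi$ have no reduced $R_q$-homology. Hence $H_r(\Phi,Y_B;R_q)=0$ for all $q$ and all $r\le\delta_q$. By (S), the fibers of $Y_B\to\Phi$ are $\delta$-connective, and Lemma~\ref{lem:section} gives the required lift.
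\end{proof}

\begin{proposition}\label{prop:final}
$\CC$ has the $J$-AP.
\end{proposition}
\begin{proof}
Let $F:J\to\CC$. By Corollary~\ref{cor:stab} and Lemma~\ref{lem:section}, the presheaf $Y_{F(-)}$ has a section. This is a diagram $\Lambda:J\to Y$ together with a natural transformation $s:F\to\Lambda$.

Fix $j_0\in J$. For each object $j$, transport $s_j$ along some path in $|J|$ to a map $F(j)\to\Lambda(j_0)$. Since $\Lambda(j_0)\simeq\colim X_n$, these finitely many maps factor through a single $b:B\to\Lambda(j_0)$ with $B\in\CC$. By Proposition~\ref{prop:Jcones}, $b$ extends to a cone $(b_j:B\to\Lambda(j))_j$. Transporting back, we get $s_j\simeq b_ja_j$ for some $a_j:F(j)\to B$.

Let $T(j)$ be the space of paths in $Y_B$ from $b_j$ to $b$, i.e., of equivalences $e:\Lambda(j)\to\Lambda(j_0)$ equipped with a homotopy $eb_j\simeq b$. Let $Q(j):=\Map(F(j),\Lambda(j_0))$. Then $e\mapsto es_j$ is a map of presheaves $T\to Q$. It is null at each $j$, since $es_j\simeq eb_ja_j\simeq ba_j$ naturally in $e$. By Lemma~\ref{lem:ghost}, $Q$ has a section. Since $J$ is compact and $Q\simeq\colim_n\Map(F(-),X_n)$, some $X_n$ is the vertex of a cocone over $F$.
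\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For contractible shapes, the proof also describes each amalgamation property in terms of the Fraïssé limit:

\begin{corollary}
Let $I$ be a contractible finite poset with $\dim_0I\ge2$. A countable connected $\infty$-category with the AP has the $I$-AP iff $Y_A$ is $(\dim_qI)_q$-connective for each of its objects $A$.
\end{corollary}
\begin{proof}
One direction is Corollary~\ref{cor:stab}. For the other, Lemma~\ref{lem:section} maps any $I$-shaped diagram to a diagram $\Lambda:I\to Y$, which is constant since $I$ is contractible. This gives a cocone with vertex $X_\infty$, and hence one with vertex some $X_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]
The punctured $n$-cube has a least element, and the link of a subset of size $r$ is a sphere of dimension $n-r-2$. So it is contractible, and all its dimensions equal $n-1$. Theorem~\ref{thm:main} now gives (i)$\iff$(ii), as well as the last assertion. We have (iii)$\implies$(ii) because links are upsets. Conversely, if $J$ is contractible and $U$ is an upset, then $H_j(U)\cong H_{j+1}(J,U)$ for $j\ge1$. So (ii)$\implies$(iii) by Lemma~\ref{lem:poset}(b).
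\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contr}]
The first assertion is a case of Theorem~\ref{thm:main}, and the restrictions on $(d_q)$ follow from Lemma~\ref{lem:poset}(a), (d) and (e). A point and the punctured cubes realize the constant families.

Fix $p$ and $s\ge0$. Triangulate the Moore space $M=S^1\cup_pe^2$, and order its nonempty faces by reverse inclusion. The links in this poset are boundaries of simplices of dimension at most $2$. Now, $s$ times over, adjoin two incomparable elements below everything; then adjoin a least element. The new links have the homotopy types of $M,\Sigma M,\dots,\Sigma^sM$. So the resulting poset has $\dim_p=s+3$, and $\dim_q=2$ for $q\ne p$.

Every remaining family is the pointwise maximum of a constant family and finitely many of these. It is realized by adjoining a least element to the disjoint union of the corresponding posets.
\end{proof}

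\begin{example}
Taking $s=0$ above gives one property for each prime. These are pairwise incomparable, and lie strictly between the $3$-AP and the $4$-AP.

In place of $M$, take a finite acyclic $2$-complex with nontrivial fundamental group. Amalgamation over the resulting poset is equivalent to the $3$-AP, although one of its upsets has a non-free fundamental group. So the homological condition in Corollary~\ref{cor:n}(iii) cannot be replaced by the condition that upsets have the homotopy type of $(n-2)$-dimensional complexes, as it can for $n=2$.
\end{example}

\section{Ordinary categories}\label{sec:ord}

In an ordinary category, a connected space of extensions is a single point. This makes the dimensions above $2$ irrelevant.

\begin{proof}[Proof of Theorem~\ref{thm:ord}]
A group $G$, regarded as a category, has the $J$-AP iff every homomorphism $\pi_1|J|\to G$ is trivial, and likewise for the members of $\II$. So (i) implies (ii).

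Assume (ii). Let $\CC$ be an ordinary category with the $\II$-AP, and let $F:J\to\CC$. As in Lemma~\ref{lem:reduce}, we may take $\CC$ to be countable and connected. Some member of $\II$ is not tree-like, so either $\delta_0\ge2$, or $\delta_0=1$ and some member is not contractible. In the second case, $\CC$ is filtered by Lemma~\ref{lem:limit} and Proposition~\ref{prop:coeq}. So $F$ has a cocone, since $J$ is finitely generated.

In the first case, the group $G=\Aut(X_\infty)$ acts simply transitively on each set $P(B)$, by Lemmas~\ref{lem:limit}(b) and~\ref{lem:sc}. Thus each $Y_B$ is contractible. By Proposition~\ref{prop:Icones}, every map $|I|\to Y=BG$ with $I\in\II$ is null. By (ii), every homomorphism $\pi_1|J|\to G$ is trivial. So the $G$-torsor $P(F(-))$ over $J$ has a section, which is a cocone over $F$ with vertex $X_\infty$. Since $J$ is finitely generated, this cocone factors through some $X_n$.
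\end{proof}

In particular, in ordinary categories the $3$-AP implies the $J$-AP for exactly the simply connected finitely generated $J$. (A disconnected $J$ is excluded by a discrete category with two objects.) These are the shapes in Paré's theorem \cite{P}. So the $3$-AP accounts precisely for the gap between amalgams and pushouts observed in \cite{Ch}.

\section{Decidability}\label{sec:dec}

By \eqref{eq:dim}, all the numbers $\dim_qI$ can be read off from the integral homology of the finitely many links of $I$. So for finite $\II$ and a finite poset $J$, condition (iii)(a) of Theorem~\ref{thm:main} is decidable. This gives:

\begin{corollary}
There is an algorithm which, given finite posets $I,J$ that are promised to be contractible (for instance, posets with least elements), decides whether the $I$-AP implies the $J$-AP in $\infty$-categories.\qed
\end{corollary}

Chen showed that the consequences of the AP among finite shapes are decidable with no such promise. This does not persist for stronger properties.

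\begin{corollary}
There is a finite poset $I$ such that it is undecidable, given a finite poset $J$, whether the $I$-AP implies the $J$-AP. This holds both for $\infty$-categories and for ordinary categories.
\end{corollary}
\begin{proof}
Let $I$ and $J$ consist of the nonempty faces, under reverse inclusion, of a triangulated $2$-sphere and of a connected finite $2$-complex $K$, respectively. Then $\dim_qJ\le2=\dim_qI$ for all $q$. If $K$ is simply connected, then it is homotopy equivalent to a wedge of $2$-spheres, so the implication holds by Theorem~\ref{thm:main}. If not, the group $\pi_1K$ is an ordinary category with the $I$-AP but not the $J$-AP. Simple connectivity of finite $2$-complexes is undecidable; see \cite[\S6]{Ch}.
\end{proof}

\begin{thebibliography}{ABLR}
\bibitem[ABLR]{ABLR} J.~Adámek, F.~Borceux, S.~Lack, and J.~Rosický, \emph{A classification of accessible categories}, J. Pure Appl. Algebra \textbf{175} (2002), 7--30.
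\bibitem[Ch]{Ch} R.~Chen, \emph{Amalgamable diagram shapes}, arXiv:1606.06777.
\bibitem[Cg]{Cg} C.~C.~Cheng, \emph{Finite partially ordered sets of cohomological dimension one}, J. Algebra \textbf{40} (1976), 340--347.
\bibitem[D]{D} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.
\bibitem[Kr]{Kr} A.~Kruckman, \emph{Disjoint $n$-amalgamation and pseudofinite countably categorical theories}, arXiv:1510.03539.
\bibitem[Ku]{Ku} W.~Kubiś, \emph{Fraïssé sequences: category-theoretic approach to universal homogeneous structures}, arXiv:0711.1683.
\bibitem[L]{L} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.
\bibitem[M]{M} B.~Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972), 1--161.
\bibitem[N]{N} J.~Neisendorfer, \emph{Primary homotopy theory}, Mem. Amer. Math. Soc. \textbf{25} (1980), no.~232.
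\bibitem[P]{P} R.~Paré, \emph{Simply connected limits}, Canad. J. Math. \textbf{42} (1990), 731--746.
\bibitem[SW]{SW} C.~Sattler and D.~Wärn, note on confluent colimits and pullbacks, 2025, \url{https://www.cse.chalmers.se/~sattler/docs/confluent/new-2025.txt}.
\end{thebibliography}

\end{document}
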